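\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\check R}
\newcommand{\K}{\check K}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\DeclareMathOperator{\wt}{wt}
\newcommand{\tileA}{\tikz[scale=0.8,baseline=9pt]{\draw[gray](0,0) rectangle (1,1);
\draw[very thick](0,0.5) arc (-90:0:0.5);\draw[very thick](0.5,0) arc (180:90:0.5);}}
\newcommand{\tileB}{\tikz[scale=0.8,baseline=9pt]{\draw[gray](0,0) rectangle (1,1);
\draw[very thick](0.5,0) arc (0:90:0.5);\draw[very thick](0.5,1) arc (180:270:0.5);}}

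\title{The boundary-to-boundary current of the Temperley--Lieb loop model
by interpolation in the spectral parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the Temperley--Lieb loop model with loop weight $1$ on a
strip with two open boundaries. De Gier, Nienhuis and Ponsaing expressed the
mean current between the boundaries as a logarithmic derivative of a ratio of
four symplectic characters. The proof in Ponsaing's thesis uses the polynomial
solution of the $q$-deformed Knizhnik--Zamolodchikov equation and is conditional
on two conjectures. We give a short unconditional proof, for every width and
with all bulk and boundary parameters general. At fixed width, the current is a
rational function of the spectral parameter that is determined by a few linear
conditions. These conditions can be read off from the lattice without computing
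the ground state, and the character formula satisfies them too.
\end{abstract}

\section*{Introduction}

The loops of the Temperley--Lieb model with loop weight $1$, or TL($1$) model,
are the hulls of critical bond percolation clusters. On a strip with two open
boundaries some hulls run from one side to the other. If each of these carries a
unit of current, the mean current measures the density of crossing clusters. It
is also the spin current in a network model of the spin quantum Hall transition
\cite{GLR,GNP}.

An exact formula for this current at any width $L$ was found by de Gier,
Nienhuis and Ponsaing \cite{GNP}, and is Theorem~3.5.1 of Ponsaing's thesis
\cite{P}. Their argument follows the method of Di Francesco and Zinn-Justin
\cite{DFZJ,DF}: it is an induction on $L$, with interpolation in the
inhomogeneities $z_i$. It therefore needs the degree, the recursions and the
normalisation of the polynomial ground state \cite{GPS,C}, which in \cite{P}
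rest on Conjecture~2.4.1. The theorem is further conditioned on a cancellation
between the numerator and denominator of the current, and on a symmetry of the
proposed answer (Conjectures~3.4.1 and~3.5.1 of \cite{P}).

Gorin and Panova \cite{GP} analysed the formula for large $L$, and Feh\'er and
Nienhuis \cite{FN} obtained an analogue for the dilute model, again under an
assumption. For a related observable with reflecting boundaries, Zhou \cite{Z}
has recently proved the degree bound that interpolation in the $z_i$ requires.
We know of no earlier unconditional proof for two open boundaries.

Here we fix $L$ and the $z_i$, and interpolate in the spectral parameter $w$.
The ground state does not depend on $w$, so the degree of the current in $w$ is
that of a single double row. For certain values of $w$ one face of the lattice
has only one state, and this gives linear relations between values of the
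current. Together with the value at $w=\infty$, these determine it. No
component, degree bound, recursion or sum rule for the ground state is needed.

The approach is suggested by the description of the transfer matrix eigenvalues
of the open XXZ chain through their asymptotics and through product identities
at the inhomogeneities \cite{CYSW,FKN}. Our relations may be viewed as the first
order terms of those identities in a fugacity for crossing paths. Derivatives of
eigenvalues have also been used to find loop densities on a cylinder \cite{Pov}
and boundary magnetisations \cite{BBR}. We use no results from these papers.
The symmetry argument of Section~\ref{sec:symm} and the relations
\eqref{eq:frozen} come from \cite{GNP,P}, and are proved again here.

\subsection*{Layout of the paper}
Sections~\ref{sec:model} and~\ref{sec:def} define the model and the current.
Sections~\ref{sec:symm} and~\ref{sec:w} derive the properties of the current
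that we need. Section~\ref{sec:soln} states and proves the formula,
Theorem~\ref{thm:main}. Two short calculations are given in the appendices.

\section{The Temperley--Lieb loop model}
\label{sec:model}

Throughout, $L\geq1$ and
\[
q=\e^{2\pi\ii/3},\qquad [x]=x-x^{-1},\qquad \sigma(x)=x^2+x^{-2},
\]
so that $[xy][x/y]=\sigma(x)-\sigma(y)$. The weights are built from
\[
a(x)=\frac{[q/x]}{[qx]},\qquad b(x)=-\frac{[x]}{[qx]},\qquad
p(x,\zeta)=\frac{[1/q][x^2]}{\sigma(qx)-\sigma(\zeta)}.
\]
We have $a(x)+b(x)=1$, $a(q/x)=b(x)$ and $a(1)=b(q)=1$. The parameters $w$,
$\zeta_0$, $\zeta_L$ and $\z=(z_1,\ldots,z_L)$ are indeterminates, and
$\F=\mathbb C(\zeta_0,\zeta_L,z_1,\ldots,z_L)$. We write $1/\z$ for
$(1/z_1,\ldots,1/z_L)$.

\subsection{Transfer matrix}

A \emph{double row} consists of two rows of $L$ square faces, with a triangular
face at each end. A square has two states,
\[
\A=\tileA\ ,\qquad\qquad \B=\tileB\ .
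\]
State $\A$ joins the left edge to the top edge and the bottom edge to the right
edge. State $\B$ joins left to bottom and top to right. A triangle is
\emph{closed} if it joins the ends of the two rows to each other, and
\emph{open} if it joins both to the adjacent boundary. The weights are those of
\cite{GNP,P}:
\[
\begin{array}{lll}
\text{lower square of column }j: & \A:\ a(w/z_j), & \B:\ b(w/z_j),\\
\text{upper square of column }j: & \B:\ a(wz_j), & \A:\ b(wz_j),\\
\text{right triangle}: & \text{open}:\ p(w,\zeta_L), &
 \text{closed}:\ 1-p(w,\zeta_L),\\
\text{left triangle}: & \text{open}:\ p(q/w,\zeta_0), &
 \text{closed}:\ 1-p(q/w,\zeta_0).
\end{array}
\]
The weight $\wt(C)$ of a configuration $C$ is the product of its face weights,
and $\sum_C\wt(C)=1$. The up--down reflection of the double row amounts to
$\z\to1/\z$. The left--right reflection amounts to $w\to q/w$,
$\zeta_0\leftrightarrow\zeta_L$, $z_j\to1/z_{L+1-j}$.

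A \emph{downward link pattern} $\alpha$ joins each of $L$ sites on a horizontal
line to another site or to one of the boundaries, by non-crossing links below
the line. An \emph{upward link pattern} $\beta$ does the same above the line.
Placing $C$ on top of $\alpha$ and erasing all paths that miss the top edge
gives a downward pattern $C\alpha$. In the same way, placing $C$ under $\beta$
gives an upward pattern $\beta C$. The transfer matrix
\[
T(\z)=\sum_C\wt(C)\,C
\]
thus acts on linear combinations of patterns of either kind, and preserves the
sum of the coefficients.

\subsection{Baxterisation}

For $1\leq i\leq L-1$ let $e_i$ be the usual Temperley--Lieb diagram, which
joins sites $i$ and $i+1$ at both its top and its bottom. Let $e_0$ join both
ends of strand $1$ to the left boundary, and let $e_L$ join both ends of strand
$L$ to the right boundary. Closed loops, and paths with both ends on the same
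boundary, are erased. Then $e_i^2=e_i$ for all $i$, and $e_ie_{i\pm1}e_i=e_i$
for $1\leq i\leq L-1$. The Baxterised elements
\[
\R_i(x)=a(x)+b(x)e_i,\qquad
\K_j(x)=1-p(x,\zeta_j)+p(x,\zeta_j)e_j\quad(j=0,L)
\]
satisfy the standard Yang--Baxter and reflection equations \cite{S,GN},
\begin{align}
\R_i(x)\R_{i+1}(xy)\R_i(y)&=\R_{i+1}(y)\R_i(xy)\R_{i+1}(x),\label{eq:ybe}\\
\K_L(x)\R_{L-1}(xy)\K_L(y)\R_{L-1}(y/x)
 &=\R_{L-1}(y/x)\K_L(y)\R_{L-1}(xy)\K_L(x).\label{eq:refl}
\end{align}
Both can be checked by expanding. With $r=b/a$, the first reduces to
$r(xy)\,(1-r(x)r(y))=r(x)+r(y)+r(x)r(y)$, and the second to
$\sigma(x/q)-\sigma(y/q)=[x/y][qxy]$.

\begin{defn}
A \emph{move} is one of the following pairs $(M,\z')$:
\[
\begin{array}{ll}
M=\R_i(z_i/z_{i+1}),\quad & \z'=(\ldots,z_{i+1},z_i,\ldots),\\
M=\K_L(z_L), & \z'=(z_1,\ldots,z_{L-1},1/z_L),\\
M=\K_0(1/z_1), & \z'=(1/z_1,z_2,\ldots,z_L).
\end{array}
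\]
\end{defn}

The next two lemmas are standard, see \cite{S,DF,GPS}.

\begin{lm}
\label{lm:interlace}
Every move satisfies $M\,T(\z)=T(\z')\,M$.
\end{lm}
\begin{proof}
Without its left triangle, the double row is the product
\[
\R_1(wz_1)\cdots\R_L(wz_L)\ \K(w)\ \R_L(w/z_L)\cdots\R_1(w/z_1)
\]
on $L+1$ strands. Here $\K$ is the right boundary element on the last strand,
the first strand ends on the missing triangle, and site $j$ is strand $j+1$. For
the first move, apply \eqref{eq:ybe} to the upper squares of columns $i$ and
$i+1$, and then to the lower squares. For the second, apply \eqref{eq:refl} to
column $L$ and the right triangle. The third is the left--right reflection of
the second.
\end{proof}

\subsection{The ground state}

\begin{lm}
\label{lm:ground}
There are unique vectors $\Psi=\sum_\alpha\psi_\alpha\,\alpha$ and
$\widetilde\Psi=\sum_\beta\widetilde\psi_\beta\,\beta$, each with coefficient
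sum $1$, such that $T\Psi=\Psi$ and $\widetilde\Psi T=\widetilde\Psi$. They do
not depend on $w$. The vector $\widetilde\Psi(\z)$ is the up--down reflection of
$\Psi(1/\z)$, and for every move
\begin{equation}
\label{eq:exchange}
M\Psi(\z)=\Psi(\z'),\qquad \widetilde\Psi(\z')M=\widetilde\Psi(\z).
\end{equation}
\end{lm}
\begin{proof}
At $w=\e^{-\pi\ii/6}$, with all other parameters equal to $1$, each state of a
square has weight $1/2$ and an open triangle has weight $3/4$. If the upper row
of $C$ is $\B\A\B\A\cdots$ and its right triangle is open, then $C\alpha$ does
not depend on $\alpha$. So at this point $T$ is a column-stochastic matrix with
a positive row, and it strictly contracts the $\ell^1$ norm on the vectors with
coefficient sum $0$. Hence $1-T$ is invertible on that subspace, at this point
and therefore generically. This gives the existence and uniqueness of $\Psi$,
and reflection gives $\widetilde\Psi$. As $M$ preserves coefficient sums,
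\eqref{eq:exchange} follows from Lemma~\ref{lm:interlace} and uniqueness.

Now use moves to carry $z_1$ to the right end, invert it, carry it back, and
invert it again. By \eqref{eq:exchange}, $\Psi$ is fixed by
\[
S=\K_0(z_1)\,\R_1(z_1z_2)\cdots\R_{L-1}(z_1z_L)\,\K_L(z_1)\,
\R_{L-1}(z_1/z_L)\cdots\R_1(z_1/z_2).
\]
At $z_1=\e^{-\pi\ii/6}$, with the other parameters equal to $1$, every factor of
$S$ has positive weights. The expansion of $S$ contains the product of all $e_i$
with $i$ odd, which sends all patterns to the same one. As above, $S$ has only
one fixed vector with coefficient sum $1$. Since $S$ does not involve $w$,
neither do $\Psi$ and $\widetilde\Psi$.
\end{proof}

\section{Definition of the correlation function}
\label{sec:def}

Glue an upward pattern $\beta$, a configuration $C$ and a downward pattern
$\alpha$ into one picture $(\beta,C,\alpha)$. A \emph{crossing path} is a path
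that joins the two boundaries, and we orient it from the left boundary to the
right one. The \emph{current} $J$ through an edge of $C$ is $+1$ if a crossing
path passes through that edge upwards or to the right, $-1$ if one passes
downwards or to the left, and $0$ otherwise. Its mean is
\begin{equation}
\label{eq:mean}
\langle J\rangle=\sum_{\beta,C,\alpha}
\widetilde\psi_\beta\,\wt(C)\,\psi_\alpha\ J(\beta,C,\alpha).
\end{equation}
For positive weights, $\Psi$ and $\widetilde\Psi$ are the laws of the patterns
produced by the two half-strips, and \eqref{eq:mean} is the expectation on the
infinite strip.

\begin{defn}
Number the vertical edges of each row $1,\ldots,L+1$ from the left. Let
$Y_L^{(k)}$ and $\overline Y_L^{(k)}$ be the mean currents through the $k$th
vertical edge of the lower and upper row respectively. For $1\leq k\leq L$, let
$X_L^{(k)}$ be the mean current through the bottom edge of column $k$.
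\end{defn}

The functions $X_L^{(k)}$ and $Y_L^{(k)}$ are those of \cite[Section~3.1]{P},
with the same signs. The denominator that appears there is absorbed in our
normalisation of $\Psi$ and $\widetilde\Psi$.

Since $T$ fixes both ground states, any function $h$ of an upward and a downward
pattern satisfies
\begin{equation}
\label{eq:stat}
\langle h(\beta C,\alpha)\rangle
=\sum_{\beta,\alpha}\widetilde\psi_\beta\,\psi_\alpha\,h(\beta,\alpha)
=\langle h(\beta,C\alpha)\rangle.
\end{equation}
Take $h$ to be the current through site $k$. This shows that $X_L^{(k)}$ does
not depend on $w$, and that it is also the mean current through the top edge of
column $k$.

\section{Symmetries}
\label{sec:symm}

\begin{prop}
\label{prop:Y}
The functions $Y_L^{(k)}$ and $\overline Y_L^{(k)}$, $1\leq k\leq L+1$, are all
equal.
\end{prop}
\begin{proof}
Fix $k$, and let $\widehat Y(\z)$ be the double row with the $k$th vertical edge
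of its lower row marked. We write the mean current through the marked edge as
$\widetilde\Psi(\z)\widehat Y(\z)\Psi(\z)$.

Equations \eqref{eq:ybe} and \eqref{eq:refl} preserve the total weight of each
connectivity of the region where they are applied. The current through an edge
that is not interior to this region depends on the region only through its
connectivity. So the proof of Lemma~\ref{lm:interlace} remains valid for
$\widehat Y$ in the following cases: for $\R_i$ if $k\neq i+1$, for $\K_L$ if
$k\neq L+1$, and for $\K_0$ if $k\neq1$. For these moves \eqref{eq:exchange}
gives
\[
Y_L^{(k)}(\z)=\widetilde\Psi(\z')\,M\,\widehat Y(\z)\,\Psi(\z)
=\widetilde\Psi(\z')\,\widehat Y(\z')\,M\,\Psi(\z)=Y_L^{(k)}(\z').
\]
Using only these moves, any $z_j$ can be carried to the boundary on its own side
of the marked edge, inverted, and carried back. Hence
$Y_L^{(k)}(\z)=Y_L^{(k)}(1/\z)$. By the up--down reflection, the right hand side
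is $\overline Y_L^{(k)}(\z)$.

Finally, current is conserved in column $k$, and the mean currents through its
top and bottom edges agree. Therefore
$Y_L^{(k)}+\overline Y_L^{(k)}=Y_L^{(k+1)}+\overline Y_L^{(k+1)}$.
\end{proof}

We denote the common value by $Y_L(w)$.

\section{Dependence on the spectral parameter}
\label{sec:w}

Put
\[
s=\sigma(qw),\qquad
D=(s-\sigma(\zeta_0))(s-\sigma(\zeta_L))\prod_{j=1}^L(s-\sigma(z_j)).
\]
The substitution $w\to q/w$ inverts $q^2w^2$. So a Laurent polynomial in $w^2$
is a polynomial in $s$ exactly when it is invariant under this substitution.

\begin{defn}
\label{def:adm}
A function $f(w)$ is \emph{admissible} if
\begin{itemize}
\item[i.] $Df$ is a polynomial in $s$ with coefficients in $\F$;
\item[ii.] $f(w)=0$ at $w^2=\pm1$;
\item[iii.] $f(z_k)+f(1/z_k)=0$ for $1\leq k\leq L$;
\item[iv.] $f(w)\to3$ as $w\to\infty$.
\end{itemize}
\end{defn}

\subsection{Uniqueness}

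\begin{lm}
\label{lm:unique}
There is at most one admissible function.
\end{lm}
\begin{proof}
The difference $f$ of two admissible functions vanishes at $s=\pm1$ by (ii), and
at $s=\infty$ by (iv). By (i) and partial fractions,
\[
f=\rho(s)\sum_{j=1}^L\frac{\gamma_j\,\sigma(z_j)}{s-\sigma(z_j)},\qquad
\rho(s)=\frac{s^2-1}{(s-\sigma(\zeta_0))(s-\sigma(\zeta_L))},
\]
with $\gamma_j\in\F$. Condition (iii) becomes $\sum_jm_{kj}\gamma_j=0$, where
\[
m_{kj}=\sum_{\pm}\rho\big(\sigma(q^{\pm1}z_k)\big)\,
\frac{\sigma(z_j)}{\sigma(q^{\pm1}z_k)-\sigma(z_j)}.
\]
Set $z_j=t^j$ in this matrix and let $t\to\infty$. The factors $\rho$ tend to
$1$. Thus $m_{kj}$ tends to $0$ for $j<k$, to $-2$ for $j>k$, and to
$(q^2-1)^{-1}+(q^{-2}-1)^{-1}=-1$ for $j=k$. The determinant tends to $(-1)^L$,
so it is a non-zero element of $\F$, and all $\gamma_j$ vanish.
\end{proof}

\subsection{Relations between $Y_L$ and $X_L^{(k)}$}

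\begin{prop}
\label{prop:special}
The function $Y_L(w)$ vanishes at $w^2=\pm1$ and at $w^2=\pm q^2$, and
\begin{equation}
\label{eq:frozen}
Y_L(z_k)=Y_L(q/z_k)=X_L^{(k)},\qquad Y_L(1/z_k)=Y_L(qz_k)=-X_L^{(k)}.
\end{equation}
\end{prop}
\begin{proof}
At $w^2=\pm1$ the right triangle is closed with weight $1$. The currents through
its two edges then cancel, so $2Y_L=0$. At $w^2=\pm q^2$ the same holds for the
left triangle.

At each point in \eqref{eq:frozen}, one square of column $k$ has a single state.
This state joins the top or bottom edge of the column to a vertical edge, and so
relates the two currents:
\[
\begin{array}{c|c|c|c|c}
w & \text{square} & \text{state} & \text{edges joined} & \text{currents}\\ \hline
z_k & \text{lower} & \A & \text{bottom, right} & \text{equal}\\
q/z_k & \text{upper} & \A & \text{top, left} & \text{equal}\\
1/z_k & \text{upper} & \B & \text{top, right} & \text{opposite}\\
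qz_k & \text{lower} & \B & \text{bottom, left} & \text{opposite}
\end{array}
\]
Taking means gives \eqref{eq:frozen}.
\end{proof}

\subsection{The limit $w\to\infty$}

Let $n(C,\alpha)$ be the number of crossing paths that are completed when $C$ is
placed on $\alpha$, that is, those which do not reach the top edge of $C$.

\begin{lm}
\label{lm:six}
For every downward pattern $\alpha$,
$\displaystyle\ \lim_{w\to\infty}\sum_C\wt(C)\,n(C,\alpha)=6$.
\end{lm}
This is proved in Appendix~\ref{ap:six}, by removing the links of $\alpha$ one
at a time.

\begin{prop}
\label{prop:Yadm}
The function $Y_L(w)$ is admissible.
\end{prop}
\begin{proof}
Conditions (ii) and (iii) are contained in Proposition~\ref{prop:special}.

The weights of column $j$ have denominator $[qw/z_j][qwz_j]=s-\sigma(z_j)$, and
those of the triangles have denominators $s-\sigma(\zeta_0)$ and
$s-\sigma(\zeta_L)$. Each of the numerators is a linear combination of $w^2$,
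$1$ and $w^{-2}$. As the ground states do not depend on $w$, it follows that
$DY_L$ is a Laurent polynomial in $w^2$ with exponents between $-L-2$ and $L+2$.
The same is then true of $D\cdot(Y_L(w)-Y_L(q/w))$. By
Proposition~\ref{prop:special} this vanishes at $4L+4>2L+4$ distinct non-zero
values of $w^2$, so it is zero. This proves (i).

For (iv), let $h(\beta,\alpha)$ be the number of crossing paths whose left end
lies in $\alpha$ when $\beta$ is glued to $\alpha$. Let $J$ and $\overline J$ be
the currents through the two edges of the left triangle, so that $J+\overline J$
is the number of crossing paths whose left end lies in $C$. In the picture
$(\beta,C,\alpha)$, count the crossing paths whose left end lies in $C$ or in
$\alpha$. Sorting them first by the position of that end, and then by whether
they reach the top edge of $C$, we obtain
\[
J+\overline J+h(\beta C,\alpha)=n(C,\alpha)+h(\beta,C\alpha).
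\]
By \eqref{eq:stat} the two terms in $h$ have the same mean. Hence
\[
2Y_L(w)=\sum_\alpha\psi_\alpha\sum_C\wt(C)\,n(C,\alpha),
\]
and this tends to $6$ by Lemma~\ref{lm:six}.
\end{proof}

\section{Solution}
\label{sec:soln}

\begin{defn}
Let $\mu_1<\mu_2<\cdots$ be the positive integers not divisible by $3$, and put
\begin{equation}
\label{eq:tau}
\tau_N(z_1,\ldots,z_N)=
\frac{\det\big(z_i^{2\mu_j}-z_i^{-2\mu_j}\big)_{1\leq i,j\leq N}}
{\det\big(z_i^{2j}-z_i^{-2j}\big)_{1\leq i,j\leq N}}.
\end{equation}
With $c_L=(-1)^L\ii\sqrt3/2$, put
\[
u_L(\zeta_0,\zeta_L;\z)=c_L\log
\frac{\tau_{L+1}(\zeta_0,\z)\,\tau_{L+1}(\zeta_L,\z)}
{\tau_L(\z)\,\tau_{L+2}(\zeta_0,\zeta_L,\z)}.
\]
\end{defn}
Since $\mu_j=j+\lfloor(j-1)/2\rfloor$, the function $\tau_N$ is the symplectic
character $\chi_\lambda(z_1^2,\ldots,z_N^2)$ with
$\lambda_j=\lfloor(N-j)/2\rfloor$. It is a symmetric Laurent polynomial in the
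$z_i^2$, invariant under each $z_i\to1/z_i$. Only derivatives of $u_L$ are used,
so the branch of the logarithm plays no role.

\begin{thm}
\label{thm:main}
For every $L\geq1$, the following identities of rational functions hold:
\begin{align}
X_L^{(k)}&=z_k\frac{\partial}{\partial z_k}\,u_L(\zeta_0,\zeta_L;\z),
 &&1\leq k\leq L,\label{eq:X}\\
Y_L^{(k)}&=w\frac{\partial}{\partial w}\,
 u_{L+2}(\zeta_0,\zeta_L;\z,v/q,w)\Big|_{v=w},
 &&1\leq k\leq L+1.\label{eq:Y}
\end{align}
\end{thm}

\subsection{Proof of the main result}

We need two facts about the characters. The second is the well-known recursion
used in \cite{DF,GPS}. Both are derived from \eqref{eq:tau} in
Appendix~\ref{ap:tau}.

\begin{lm}
\label{lm:tau}
Let $N=2m+\epsilon\geq1$ with $\epsilon\in\{0,1\}$. The part of
$\tau_{N+2}(z_1,\ldots,z_N,v,w)$ of highest total degree in $v$ and $w$ is
\begin{equation}
\label{eq:top}
(vw)^{2m}(v^2+w^2)^\epsilon\,\tau_N(z_1,\ldots,z_N).
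\end{equation}
Moreover,
\begin{equation}
\label{eq:rec}
\tau_{N+2}(z_1,\ldots,z_N,w/q,w)
=(-1)^N\,\tau_N(z_1,\ldots,z_N)\prod_{j=1}^N(s-\sigma(z_j)).
\end{equation}
\end{lm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We suppress $\zeta_0$ and $\zeta_L$, and put
\[
H(v,w)=w\frac{\partial}{\partial w}\,u_{L+2}(\z,v,w),\qquad G(w)=H(w/q,w).
\]
Thus $G$ is the right hand side of \eqref{eq:Y}. When \eqref{eq:rec} is applied
to the four characters in $u_{L+2}$, the extra factors cancel, and
\begin{equation}
\label{eq:urec}
u_{L+2}(\z,w/q,w)=u_L(\z).
\end{equation}
Equation \eqref{eq:rec} also shows that $H$ is regular at $(w/q,w)$ whenever
$D\neq0$, which justifies the specialisations below. We check that $G$ is
admissible.

\medskip\noindent
i. The function $G$ is a linear combination of four logarithmic derivatives. By
\eqref{eq:rec} each of their denominators divides $D$ in $\F[s]$, so $DG$ is a
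Laurent polynomial in $w^2$. Differentiating \eqref{eq:urec} in $w$, and using
the symmetry of $u_{L+2}$, gives $H(w,w/q)+H(w/q,w)=0$. Invariance under
inversion gives $H(1/v,w)=H(v,w)=-H(v,1/w)$. Hence
\[
G(q/w)=H(1/w,q/w)=-H(w,w/q)=G(w).
\]

\medskip\noindent
ii. The function $H(v,w)$ depends on $w$ through $w^2$, and changes sign under
$w^2\to w^{-2}$. So it vanishes at $w^2=\pm1$.

\medskip\noindent
iii. By symmetry and \eqref{eq:urec}, the arguments $z_k/q$ and $z_k$ can be
deleted from $u_{L+2}(\z,z_k/q,w)$. What remains is $u_L(\z)$ with $z_k$
replaced by $w$. Therefore
\begin{equation}
\label{eq:Gz}
G(z_k)=z_k\frac{\partial}{\partial z_k}\,u_L(\z).
\end{equation}
The substitution $z_k\to1/z_k$ leaves the function $G$ unchanged, and negates
the right hand side of \eqref{eq:Gz}. So $G(1/z_k)=-G(z_k)$.

\medskip\noindent
iv. By \eqref{eq:top}, the value of
$w\,\partial_w\log\tau_{N+2}(\ldots,v,w)$ at $v=w/q$ has the limit
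\[
g_N=2m+\frac{2\epsilon}{1+q^{-2}}=N-\epsilon\,\ii\sqrt3
\]
as $w\to\infty$. Hence $G$ tends to
$c_L(2g_{L+1}-g_L-g_{L+2})=-2\ii\sqrt3\,(-1)^Lc_L=3$.

\medskip
By Proposition~\ref{prop:Yadm} and Lemma~\ref{lm:unique} we conclude that
$Y_L=G$, which is \eqref{eq:Y}. Setting $w=z_k$ and using \eqref{eq:frozen} and
\eqref{eq:Gz} gives \eqref{eq:X}.
\end{proof}

\subsection{Example: $L=1$}
We check the signs directly for one site, with $z=z_1$. Let
$Z=\sigma(\zeta_0)+\sigma(\zeta_L)+\sigma(z)$. The site is linked to the left or
to the right boundary with the respective weights
\[
\psi_{)}(z)=\frac{\sigma(\zeta_L)-\sigma(qz)}{Z},\qquad
\psi_{(}(z)=\frac{\sigma(\zeta_0)-\sigma(z/q)}{Z}.
\]
Therefore
$X_1^{(1)}=\psi_{)}(z)\psi_{(}(1/z)-\psi_{(}(z)\psi_{)}(1/z)=\ii\sqrt3\,[z^2]/Z$.
This agrees with \eqref{eq:X}, because $\tau_1=\tau_2=1$ and
$\tau_3(\zeta_0,\zeta_L,z)=Z$.

\section*{Conclusion}

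We have proved the current formula of \cite{GNP,P} without assumptions, by
showing that both sides satisfy the four conditions of
Definition~\ref{def:adm}. The two conjectures on which Theorem~3.5.1 of \cite{P}
is conditioned now come out as consequences. The invariance of \eqref{eq:Y}
under $w\to q/w$ was shown in step (i) above. The cancellation holds in the form
in which it is used there: by \eqref{eq:X}, \eqref{eq:Y} and \eqref{eq:rec},
both $X_L^{(k)}$ and $DY_L$ become Laurent polynomials when multiplied by a
single power of
\[
\tau_L(\z)\,\tau_{L+1}(\zeta_0,\z)\,\tau_{L+1}(\zeta_L,\z)\,
\tau_{L+2}(\zeta_0,\zeta_L,\z).
\]
The identification of this product with the normalisation of the polynomial
ground state \cite{GPS,C} is a separate statement, which we have neither used
nor proved.

\appendix

\section{Proof of Lemma~\ref{lm:six}}
\label{ap:six}

Put $\eta=-q$ and $\bar\eta=-q^{-1}$, so that $\eta+\bar\eta=\eta\bar\eta=1$. As
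$w\to\infty$, a lower square tends to $\eta\A+\bar\eta\B$ and an upper square to
$\bar\eta\A+\eta\B$. The left triangle is closed with weight $\bar\eta^2$, and
the right one with weight $\eta^2$. These weights involve no parameters.

A double row with no columns has two crossing paths if both triangles are open,
and none otherwise. In that case the sum is $2(1-\eta^2)(1-\bar\eta^2)=6$. Every
non-empty pattern has a link between neighbouring sites, or from site $1$ to the
left boundary, or from site $L$ to the right boundary. So it is enough to show
that such a link can be deleted, together with the columns above it, without
changing the sum. The first calculation below is Kauffman's \cite{K}, and both
are limits of the transfer matrix recursions in \cite[Appendix~B]{P}.

\medskip\noindent
\emph{A link between neighbouring sites.} Consider two adjacent squares of one
row, with their bottom edges joined. The states $\A\A$, $\B\B$ and $\A\B$ have
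the same connectivity, and their total weight is $\eta^2+\bar\eta^2+1=0$. The
state $\B\A$ has weight $1$. It joins the two outer vertical edges, and it joins
the two top edges. Applying this to the lower row and then to the upper row
deletes both columns. What is left of them is a link between two top sites,
which does not contribute to $n$.

\medskip\noindent
\emph{A link to a boundary.} Consider the left triangle and column $1$, with the
bottom edge joined to the left boundary. This region has three free ends: the
top edge $t$, the upper right edge $r_+$ and the lower right edge $r_-$. In the
table, every end that is not listed is joined to the left boundary.
\[
\begin{array}{c|c|c|c|c}
\text{upper} & \text{lower} & \text{triangle} & \text{ends joined} & \text{weight}\\ \hline
\B & \text{any} & \text{any} & t,\ r_+ & \eta\\
\A & \A & \text{closed} & t,\ r_+ & \bar\eta^2\\
\A & \B & \text{any} & r_+,\ r_- & \bar\eta^2\\
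\A & \A & \text{open} & \text{none} & 1-\bar\eta^2
\end{array}
\]
The first two lines cancel, since $\eta+\bar\eta^2=0$. The last two form a new
left triangle on $r_+$ and $r_-$ with the correct weights. They also link $t$ to
the boundary, which does not contribute to $n$. The calculation at the right
boundary is the mirror image, with $\eta\leftrightarrow\bar\eta$.\qed

\section{Proof of Lemma~\ref{lm:tau}}
\label{ap:tau}

Expand both determinants in $\tau_{N+2}$ along the rows of $v$ and $w$. In each,
the part of highest total degree comes from the last two columns. With $x=v^2$
and $y=w^2$, the quotient of these parts is
\[
\frac{x^{\mu_{N+1}}y^{\mu_{N+2}}-x^{\mu_{N+2}}y^{\mu_{N+1}}}
{(xy)^{N+1}(y-x)}\ \tau_N(z_1,\ldots,z_N).
\]
Since $\mu_{N+1}=N+1+m$ and $\mu_{N+2}=\mu_{N+1}+1+\epsilon$, this is
\eqref{eq:top}. It has total degree $N$ in $x$ and $y$. By invariance under
inversion, the lowest total degree is $-N$.

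The left hand side of \eqref{eq:rec} is therefore a Laurent polynomial in $w^2$
with exponents between $-N$ and $N$. We locate its zeros by an argument of the
kind used by Stroganov \cite{St}. As no $\mu_j$ is divisible by $3$, the rows of
the numerator of \eqref{eq:tau} with arguments $w/q$, $w$ and $qw$ sum to zero,
while the denominator is generically non-zero there. So the left hand side of
\eqref{eq:rec} vanishes at the $2N$ points $q^2w^2=z_j^{\pm2}$, and equals
$\prod_j(s-\sigma(z_j))$ times a factor independent of $w$. At $v=w/q$ the
expression \eqref{eq:top} is $(-q^2w^2)^N\tau_N$, so this factor is
$(-1)^N\tau_N$.\qed

\end{document}
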